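\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sq}{\operatorname{Sq}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}

\title[Cohomology of $p$-groups of fixed class]{Cohomology of $p$-groups of fixed nilpotency class via Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for a prime $p$ and natural numbers $c,d$, only finitely many algebras occur as the mod $p$ cohomology of a $d$-generated $p$-group of nilpotency class $c$. The proof uses the spectral sequence of a central extension, the basic properties of Steenrod operations and Hilbert's basis theorem.
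\end{abstract}

\maketitle

\section{Introduction}

The mod $p$ cohomology algebra of a finite $p$-group is finitely generated \cite{Golod}, so it can be described by a finite amount of data. It retains some features of the group, such as the minimal number of generators, and forgets others. For example, all cyclic $p$-groups of order greater than $2$ have the same cohomology algebra. It is therefore natural to ask which infinite families of $p$-groups share finitely many such algebras.

The subject of this paper is the following theorem of Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{GG}, for which we give a simpler proof.

\begin{Maintheorem}
Fix a prime $p$ and natural numbers $c$ and $d$. As $G$ ranges over the $d$-generated $p$-groups of nilpotency class at most $c$, the graded algebras $H^*(G;\F_p)$ fall into finitely many isomorphism classes. Equivalently, the number of classes is bounded in terms of $p$, $c$ and $d$.
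\end{Maintheorem}

Results of this kind go back to Carlson, who treated the $2$-groups of a given coclass \cite{Carlson}. D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez proved the case $c<p$ of the Main Theorem by means of the Lazard correspondence \cite{DGG1}. The proof for all $c$ in \cite{GG} is an induction over central extensions $C\to G\to Q$ with $C$ cyclic. Its main difficulty is to find a class of bounded positive degree in $H^*(G;\F_p)$ whose restriction to $C$ is not nilpotent. This is done there by constructing a powerful $p$-central subgroup of bounded index with the $\Omega$-extension property, applying Weigel's theorem \cite{Weigel} and taking an Evens norm, with separate arguments for $p=2$.

Symonds later obtained a more general result, which contains the Main Theorem and settles Carlson's conjecture on groups of fixed coclass.

\begin{Thm}[{\cite[Theorem 1.1]{Symonds}}]\label{thm:symonds}
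For each $p$ and $r$, finitely many graded algebras account for the mod $p$ cohomology of all finite $p$-groups of rank $r$.
\end{Thm}

His proof also relies on powerful subgroups of bounded index, on the computation of their cohomology and on Evens norms. In addition, it uses Quillen's $F$-isomorphism theorem and the regularity theorem of \cite{SymondsReg}.

Our proof needs none of these tools, and it treats all primes together. We show that the degree of the required class is bounded in terms of the \emph{abstract algebra} $H^*(Q;\F_p)$, with no hypothesis on the structure of $G$ or $Q$ (Proposition \ref{prop:key}). The reason is as follows. Let $x$ generate $H^2(C;\F_p)$. The transgressions of $x,x^p,x^{p^2},\dots$ are obtained from the first one by Steenrod operations. Since $H^*(Q;\F_p)$ is Noetherian, one of them lies in the ideal generated by its predecessors, and then the corresponding power of $x$ extends to $G$. The point at which this happens is bounded, because a finitely generated $\F_p$-algebra admits only finitely many actions of the Steenrod powers.

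The combination of Steenrod operations with the ascending chain condition is a known device for proving finite generation; see Wilkerson \cite{Wilkerson}, and compare \cite[Section 4]{CCS}. Our contribution is to observe that it gives a uniform bound, and that this bound replaces the group theory in \cite{GG}. The induction along a central series is that of \cite{GG}, and the counting in Section \ref{sec:count} is Carlson's \cite[Theorem 2.1, Proposition 3.1 and Lemma 3.2]{Carlson}. We prove both in full, so that only textbook facts are quoted.

\begin{Not}
The prime $p$ is fixed, and $H^*(-)$ denotes cohomology with coefficients in $\F_p$. An \emph{algebra} is a graded-commutative $\F_p$-algebra $A=\bigoplus_{m\geq 0}A^m$ with $A^0=\F_p$. A \emph{bigraded algebra} lies in the first quadrant and is an algebra for the total degree. Isomorphisms preserve the grading or bigrading. If $A$ is finitely generated, then $A$ is Noetherian and each $A^m$ is a finite set.
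\end{Not}

\section{Central extensions and Steenrod operations}\label{sec:prelim}

This section collects the standard facts that we use. Let $C$ be a non-trivial cyclic $p$-group, and let $x\in H^2(C)$ be the reduction of a generator of $H^2(C;\Z)$. Then $H^*(C)=\F_2[y]$ with $x=y^2$ if $|C|=2$, and $H^*(C)=\Lambda(y)\otimes\F_p[x]$ otherwise, where $y$ has degree $1$. Thus there are at most two possibilities for $H^*(C)$, and multiplication by $x$ is a bijection $H^t(C)\to H^{t+2}(C)$ for all $t\geq 0$.

Consider a central extension
\begin{equation}\label{eq:ext}
1\to C\to G\to Q\to 1
\end{equation}
with $C$ as above, and the associated fibration $BC\to BG\xrightarrow{\pi}BQ$. Its spectral sequence \cite[Chapter 5]{McCleary} consists of bigraded algebras $E_r$ with derivations $d_r$ of bidegree $(r,1-r)$, and
\[
E_2\cong H^*(Q)\otimes H^*(C),\qquad E_\infty\cong\gr H^*(G),
\]
for a filtration of $H^*(G)$ which is multiplicative and finite in each degree. The classes of $H^*(Q)$ are permanent cycles, and so are the classes of $H^*(C)$ in the image of the restriction map $\res\colon H^*(G)\to H^*(C)$.

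The pair $(BG,BC)$ has an exact sequence
\begin{equation}\label{eq:pair}
H^m(G)\xrightarrow{\ \res\ }H^m(C)\xrightarrow{\ \delta\ }H^{m+1}(BG,BC),
\end{equation}
in which $\delta$ is $H^*(G)$-linear up to sign. If $\lambda\in H^*(Q)$ has positive degree, then its inflation $\infl(\lambda)\in H^*(G)$ restricts to zero on $C$. Hence
\begin{equation}\label{eq:kill}
\infl(\lambda)\cdot\delta(u)=\pm\,\delta\bigl(\res(\infl(\lambda))\,u\bigr)=0\qquad\text{for all }u\in H^*(C).
\end{equation}
For $m>0$ we write $\pi^*$ for the map $H^m(Q)=H^m(BQ,\mathrm{pt})\to H^m(BG,BC)$. It satisfies $\pi^*(\lambda\alpha)=\infl(\lambda)\cdot\pi^*(\alpha)$.

\begin{Lem}\label{lem:trans}
There is a class $\alpha\in H^3(Q)$ with $\delta(x)=\pi^*(\alpha)$.
\end{Lem}

\begin{proof}
Work first with integer coefficients. By the usual description of the transgression \cite[Section 6.2]{McCleary}, the subgroup $E_3^{0,2}$ of $E_2^{0,2}=H^2(C;\Z)$ consists of the classes whose image under $\delta$ lies in the image of $\pi^*$. Since $H^1(C;\Z)=0$, we have $E_2^{2,1}=0$, so this subgroup is all of $H^2(C;\Z)$. Now reduce modulo $p$.
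\end{proof}

Finally, let $\theta$ be the total Steenrod operation: $\theta=\sum_i P^i$ if $p$ is odd, and $\theta=\sum_i\Sq^i$ if $p=2$. It has the following properties \cite[Chapters I and VI]{SE}.
\begin{itemize}
\item[(S1)] It is a ring endomorphism of the cohomology of any space. It is natural for maps of pairs and commutes with $\delta$.
\item[(S2)] If $u$ has degree $m$, then $\theta(u)$ has no component of degree greater than $pm$. If $m$ is even, its component of degree $pm$ is $u^p$.
\end{itemize}

\section{Cyclic central factors}\label{sec:key}

We begin with the only fact about nilpotent groups that the proof requires.

\begin{Lem}\label{lem:series}
Let $G$ be a $d$-generated group of nilpotency class at most $c$, and put $h=d+d^2+\dots+d^c$. Then $G$ has normal subgroups
\[
G=G_0\supseteq G_1\supseteq\dots\supseteq G_h=1
\]
such that each $G_i/G_{i+1}$ is cyclic, possibly trivial, and central in $G/G_{i+1}$.
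\end{Lem}

\begin{proof}
The factor $\gamma_j(G)/\gamma_{j+1}(G)$ of the lower central series is central in $G/\gamma_{j+1}(G)$. It is generated by the images of the $d^j$ left-normed commutators of weight $j$ in the generators of $G$. Refine the lower central series by adjoining these commutators one at a time.
\end{proof}

The next proposition is the heart of the paper.

\begin{Prop}\label{prop:key}
Let $A$ be a finitely generated algebra. There is an integer $q\geq1$, depending only on $A$, such that $x^q$ lies in the image of $\res\colon H^*(G)\to H^*(C)$ for every central extension \eqref{eq:ext} with $H^*(Q)\cong A$.
\end{Prop}

\begin{proof}
We first define $q$. Let $\Theta$ be the set of ring endomorphisms $\sigma$ of $A$ such that $\sigma(A^m)\subseteq A^0\oplus\dots\oplus A^{pm}$ for all $m$. Such a map is determined by its values on a finite set of homogeneous generators, and each value lies in a given finite set. So $\Theta$ is finite.

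Given $(\sigma,\alpha)\in\Theta\times A^3$, put $\alpha_0=\alpha$ and let $\alpha_{j+1}$ be the component of $\sigma(\alpha_j)$ of degree $2p^{j+1}+1$. Since $A$ is Noetherian, there is a least $n=n(\sigma,\alpha)\geq1$ such that $\alpha_n$ lies in the ideal $(\alpha_0,\dots,\alpha_{n-1})$. Taking homogeneous components, we can write
\begin{equation}\label{eq:relation}
\alpha_n=\sum_{j<n}\lambda_j\alpha_j,\qquad \deg\lambda_j=2(p^n-p^j)>0.
\end{equation}
Let $q$ be the largest value of $p^{n(\sigma,\alpha)}$ on the finite set $\Theta\times A^3$.

Now take an extension \eqref{eq:ext} and identify $H^*(Q)$ with $A$. By (S1) and (S2), the operation $\theta$ on $H^*(Q)$ belongs to $\Theta$. Apply the above to $\sigma=\theta$ and to the class $\alpha$ of Lemma \ref{lem:trans}. Then
\[
\delta(x^{p^j})=\pi^*(\alpha_j)\qquad\text{for all }j\geq0.
\]
Indeed, the case $j=0$ is Lemma \ref{lem:trans}. To pass from $j$ to $j+1$, apply $\theta$ to both sides and compare the components of degree $2p^{j+1}+1$, using (S1) and (S2). By \eqref{eq:relation} and \eqref{eq:kill},
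\[
\delta(x^{p^n})=\pi^*(\alpha_n)=\sum_{j<n}\infl(\lambda_j)\cdot\delta(x^{p^j})=0.
\]
By \eqref{eq:pair}, $x^{p^n}$ lies in the image of $\res$. So does its power $x^q$.
\end{proof}

\section{Counting spectral sequences}\label{sec:count}

We now pass from Proposition \ref{prop:key} to a statement about the whole algebra $H^*(G)$. The first lemma, due to Carlson \cite[Theorem 2.1]{Carlson}, deals with the extension problem at $E_\infty$. By a \emph{filtration} of an algebra $H$ we mean a chain of graded subspaces $H=F^0H\supseteq F^1H\supseteq\cdots$ with $F^sH\cdot F^{s'}H\subseteq F^{s+s'}H$ and $F^{m+1}H^m=0$. The component of $\gr H$ in bidegree $(s,t)$ is $F^sH^{s+t}/F^{s+1}H^{s+t}$.

\begin{Lem}\label{lem:ungrade}
Let $E$ be a finitely generated bigraded algebra. Up to isomorphism, only finitely many algebras $H$ have a filtration with $\gr H\cong E$, and all of them are finitely generated.
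\end{Lem}

\begin{proof}
Write $E=S/(f_1,\dots,f_l)$, where $S$ is a free graded-commutative algebra (a polynomial algebra if $p=2$) on finitely many bihomogeneous generators of positive degree, and $f_j$ has bidegree $(s_j,t_j)$. Filter $S$ by the first degree.

Given $H$, lift the generators of $E$ to $H$. This defines a map of filtered algebras $\varphi\colon S\to H$ such that $\gr\varphi$ is the surjection $S\to E$. The filtrations are finite in each degree, so $\varphi(F^sS)=F^sH$ for all $s$. As $\varphi(f_j)\in F^{s_j+1}H$, there is $g_j\in F^{s_j+1}S$ of total degree $s_j+t_j$ with $\varphi(g_j)=\varphi(f_j)$. Hence $\varphi$ induces a surjection
\[
T=S/(f_1-g_1,\dots,f_l-g_l)\longrightarrow H.
\]
Give $T$ the quotient filtration. The surjection $S\to\gr T$ kills every $f_j$, so $\gr T$ is a quotient of $E\cong\gr H$. Therefore $\dim T^m\leq\dim H^m$ for all $m$, and $T\cong H$. Each $g_j$ lies in the finite set $S^{s_j+t_j}$, so there are only finitely many possibilities for $T$.
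\end{proof}

The following theorem corresponds to \cite[Theorem 4.1]{GG}. It has no hypothesis on rank or on subgroups, and its conclusion is uniform in the order of $C$.

\begin{Thm}\label{thm:step}
Let $A$ be a finitely generated algebra. There is a finite set $\mathcal E(A)$ of finitely generated algebras such that, for every central extension \eqref{eq:ext} with $H^*(Q)\cong A$, the algebra $H^*(G)$ is isomorphic to a member of $\mathcal E(A)$.
\end{Thm}

\begin{proof}
Let $q$ be given by Proposition \ref{prop:key}. In the spectral sequence of any such extension, $z=x^q\in E_2^{0,2q}$ is a permanent cycle, so multiplication by $z$ commutes with all differentials.

We first show that $E_\infty=E_{2q+1}$. We claim that $z\colon E_r^{s,t}\to E_r^{s,t+2q}$ is bijective for all $r\geq2$ and $t\geq0$. This is clear for $r=2$. Assume it for $r$. The group $E_{r+1}^{s,t}$ is the homology of
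\[
E_r^{s-r,\,t+r-1}\longrightarrow E_r^{s,t}\longrightarrow E_r^{s+r,\,t-r+1}.
\]
Multiplication by $z$ maps this complex to the one for $(s,t+2q)$. It is bijective on the first two terms. It is injective on the third, which is zero if $t-r+1<0$. So it is bijective on homology, and the claim follows. Thus $E_r$ is spanned by products $z^ku$ with $u\in E_r^{s,t}$ and $t<2q$. If $r>2q$, then $d_r(u)$ lies in a negative row, and hence $d_r=0$.

Next we count the pages. The page $E_2$ is a finitely generated module over the Noetherian ring $A[z]$, which consists of permanent cycles. Each $E_r$ is a subquotient of this module, so it is a finitely generated $A[z]$-module and hence a finitely generated algebra. There are at most two possibilities for the bigraded algebra $E_2\cong A\otimes H^*(C)$. Once $E_r$ is given, the derivation $d_r$ is determined by its values on finitely many bihomogeneous generators, and each value lies in a given finite set. So each possibility for $E_r$ leads to finitely many for $E_{r+1}$. By induction, there are finitely many possibilities for $E_{2q+1}=E_\infty\cong\gr H^*(G)$. Lemma \ref{lem:ungrade} completes the proof.
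\end{proof}

\section{Proof of the Main Theorem and further comments}

It remains to apply Theorem \ref{thm:step} along the series of Lemma \ref{lem:series}.

\begin{proof}[Proof of the Main Theorem]
Define finite sets of finitely generated algebras by
\[
\mathcal A_0=\{\F_p\},\qquad \mathcal A_{i+1}=\mathcal A_i\cup\bigcup_{A\in\mathcal A_i}\mathcal E(A).
\]
These sets depend only on $p$ and $i$. Let $G$ be a $d$-generated $p$-group of class at most $c$, and take the series $G_0\supseteq\dots\supseteq G_h$ of Lemma \ref{lem:series}. For each $i<h$, either $G_i=G_{i+1}$ or
\[
1\to G_i/G_{i+1}\to G/G_{i+1}\to G/G_i\to1
\]
is a central extension of the form \eqref{eq:ext}. Since $G/G_0$ is trivial, Theorem \ref{thm:step} and induction on $i$ show that $H^*(G/G_i)$ is isomorphic to a member of $\mathcal A_i$. Taking $i=h=d+\dots+d^c$, we find at most $|\mathcal A_h|$ possibilities for $H^*(G)$.
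\end{proof}

\begin{Rmk}
The same proof applies to all $d$-generated nilpotent groups of class at most $c$, finite or infinite. We never used that $Q$ is finite, so it suffices to extend Theorem \ref{thm:step} to arbitrary cyclic groups $C$. If $C$ is finite of order divisible by $p$, then $H^*(C)$ is one of the algebras in Section \ref{sec:prelim}, and the argument is unchanged. If $C$ is finite of order prime to $p$, then $H^*(G)\cong H^*(Q)$. If $C$ is infinite, then $E_2\cong A\otimes\Lambda(y)$ has two rows, so $E_3=E_\infty$, and the count of pages goes through with $A$ in place of $A[z]$.
\end{Rmk}

We close with two limitations of the method. First, it does not recover Theorem \ref{thm:symonds}, since $p$-groups of bounded rank need not have central series of bounded length. Second, the integer $q$ comes from the ascending chain condition, and we obtain no formula for it, whereas the method of \cite{Symonds} gives explicit bounds on the degrees of generators and relations. It would be interesting to know whether a closer study of the ideals $(\alpha_0,\alpha_1,\dots)$ leads to good estimates in terms of $p$, $c$ and $d$.

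\end{document}
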